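# Corner free energies of the triangular Ising model: Baxter's conjectures and the Cardy–Peschel law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the partition function of the anisotropic triangular Ising model in large convex polygons, at every temperature below the critical one, up to an exponentially small error. This proves the formulas conjectured by Baxter and by Vernier and Jacobsen for the surface and corner free energies. We also obtain the exact corner magnetization. At criticality we prove the Cardy–Peschel law for plus boundary conditions, with corners of any angle in $(0,\pi)$.

## 1. Introduction

Consider the Ising model on the triangular lattice with couplings $J_1,J_2,J_3>0$. A *polygon* $\mathcal P$ is a convex union of lattice triangles. Let $Z(\mathcal P)$ be the partition function with free boundary, and $Z^+(\mathcal P)$ the one with boundary spins fixed to $+1$.

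### Previous results

The bulk free energy $\mathsf f$ per site was found by Houtappel and Wannier in 1950. On the square lattice, the surface term is due to McCoy and Wu (1967). The right-angle corner term was conjectured by Vernier and Jacobsen [VJ] and derived by Baxter [B1] and Hucht [H]. The right-angle corner magnetization was derived in [AL].

On the triangular lattice, [VJ] conjectured the isotropic $60^\circ$ corner term. Baxter [B2] extrapolated 108-term series to conjecture all anisotropic surface terms and all $60^\circ$ and $120^\circ$ corner terms. I know of no previous proof.

At criticality, Cardy and Peschel [CP] predicted that a corner of angle $\gamma$ contributes $\frac c{24}(\frac\pi\gamma-\frac\gamma\pi)\log N$ to $\log Z$, with $c=\frac12$ for the Ising model. The analogue for Laplacian determinants is a theorem [K, IK, Gr]. For the Ising model the law was derived for square-lattice rectangles [H]. For other angles I know only of numerical confirmations [WIG, KW].

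### Notation

Put $y_i=e^{-2J_i}$. The model is ordered if $y_1y_2+y_2y_3+y_3y_1<1$, and critical if equality holds. Jacobi functions have modulus $k$, and their arguments are multiplied by $2K/\pi$. In both regimes the intermediate value theorem gives $k\in[0,1)$ and $\theta_i>0$ with
$$\tanh 2J_i=\operatorname{sn}\theta_i,\qquad \theta_1+\theta_2+\theta_3=\pi/2 .$$
Criticality means $k=0$. Draw the lattice with triangles of circumradius $1$ and angle $\beta_i=\pi/2-\theta_i$ opposite the edges of type $i$.

Number the sides of $\mathcal P$ counterclockwise by $j=1,\dots,r$. Side $j$ runs from $v_{j-1}$ to $v_j$, has $L_j$ edges, and inherits the parameters of its type. Let $\gamma_j$ be the angle at $v_j$. Put $n=\sum L_j$ and $L=\min L_j$, and let $|\mathcal P|$ be half the number of triangles. For $k>0$ put
$$\epsilon=K/K',\qquad q=e^{-\pi\epsilon},\qquad b_j=e^{-\epsilon\beta_j},\qquad Q_j=e^{-\epsilon\gamma_j},\qquad \varsigma=-1 .$$
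Let $F^{[m]}$ be the expression $F$ with $q,Q,b,\varsigma$ replaced by their $m$-th powers, and let $\langle F\rangle=\sum_{m\ge1}F^{[m]}/m$. Define
$$\mathsf D(Q;\mu,\mu')=\Big\langle\frac{qQ^2(\mu^{[2]}+\mu'^{[2]})}{2(1+q^2)(1-Q^2)}-\frac{qQ(2\mu\mu'+Q\mu^2+Q\mu'^2)}{2(1+q)^2(1-Q^2)}\Big\rangle,$$
$$\mathsf M(Q;b,b')=\Big\langle(1-\varsigma)\sqrt{\frac{qQ}{bb'}}\,\frac{(1+b)(1+b')}{(1+q)(1-Q)}\Big\rangle .$$
With $\mu(b)=1-\varsigma+b+b^{-1}$, set
$$\Psi(Q;b,b')=\mathsf D(Q;\mu(b),\mu(b'))+\mathsf M(Q;b,b'),\qquad \Psi^+(Q)=\mathsf D(Q;1+\varsigma,1+\varsigma),$$
$$\mathsf s=\frac14\log(2\sinh2J)+\frac14\Big\langle(b^{-1}-b)\Big(\frac{2q\mu(b)}{(1+q)^2}-\frac{(1+\varsigma)\sqrt q}{1+q}\Big)\Big\rangle,\qquad \mathsf t=\sum_{m\ge1}\log(1+q^{2m-1}).$$

### New results

**Theorem 1.** In the ordered phase there is $c>0$ such that the following hold as $L\to\infty$ with $n\le e^{cL}$.

(a) The free partition function satisfies
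$$\log Z=\mathsf f|\mathcal P|+\sum_j\mathsf s_jL_j+\log2+\mathsf t+\frac12\sum_j\big[\Psi(Q_j;b_j,b_{j+1})-\Psi(q;b_j,b_j)\big]+O(e^{-cL}).$$

(b) For distinct corners, $\mathbb E[\sigma_{v_i}\sigma_{v_j}]=m_im_j+O(e^{-cL})$, where $m_j=e^{-\mathsf M(Q_j;b_j,b_{j+1})}$.

(c) For fixed $\mathcal P$ there are constants $a_2,a_1$ with $\log Z^+(N\mathcal P)=a_2N^2+a_1N+C^++o(1)$, where
$$C^+=\mathsf t+\frac12\sum_j[\Psi^+(Q_j)-\Psi^+(q)].$$

Section 6 shows that (a) is Baxter's conjecture, which contains that of [VJ].

**Theorem 2.** For all critical couplings and every polygon there are constants $a_2,a_1$ with
$$\log Z^+(N\mathcal P)=a_2N^2+a_1N+\frac1{48}\sum_j\Big(\frac\pi{\gamma_j}-\frac{\gamma_j}\pi\Big)\log N+O(1).$$
If $\mathcal P$ is a triangle, an expansion of the same form holds for $Z$.

I do not identify the $O(1)$ term, and I do not treat other critical polygons with free boundary.

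### Method

Pham-Mariotti [PM], extending Galashin [G], showed that the subspace encoding the boundary correlations is spanned by one explicit elliptic curve. We keep track of the volume form on this span. Then $Z^2$ becomes a determinant of elliptic functions, which we evaluate by cutting the elliptic curve into one annulus per corner.

The discrete exponentials used below come from [BdTR]. The use of two reflections at a corner follows Malyuzhinets's method for wedge diffraction.

## 2. A determinant of elliptic functions

Until Section 7 we assume $k>0$.

A *flag* $(v,\alpha)$ is the segment from a vertex $v$ to an adjacent circumcentre $v+e^{i\alpha}$. There are six directions $\alpha$ modulo $2\pi$. An edge $v\to v'$ with direction $\xi$ is the diagonal of a rhombus with flags $(v,\xi\pm\theta)$ and $(v',\xi+\pi\pm\theta)$.

Attach variables satisfying $X(v,\alpha+2\pi)=-X(v,\alpha)$ to the flags of the edges of $\mathcal P=(V,E)$. Each directed edge gives an *edge form*
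$$X(v,\xi+\theta)-\operatorname{cn}\theta\,X(v,\xi-\theta)-\operatorname{sn}\theta\,X(v',\xi+\pi-\theta).\tag{1}$$
A boundary vertex with exterior sector $[\alpha,\alpha']$ gives the form $g_v=X(v,\alpha')-X(v,\alpha)$. A counterclockwise boundary edge $e=vv'$ with outer normal direction $\nu$ gives $g_e^+=X(v,\nu+\beta)+X(v',\nu-\beta)$.

**Lemma 1.** We have
$$Z^2=2^{|V|}\prod_e\cosh2J_e\;|\det(\text{edge forms},g_v)|,$$
$$(Z^+)^2=2^{|E|-2|\mathcal P|-n}\prod_e\cosh2J_e\;|\det(\text{edge forms},g^+_e)|.$$

*Proof.* On antiperiodic functions of directed edges, let $\Lambda Y(v,\xi)=t_e\sum_{|\xi'-\xi|<\pi}Y(v',\xi')$. The Kac–Ward formula [CCK] says that $\det(1-\Lambda)$ is the square of the generating function of even subgraphs with weights $t_e$.

Let $\mathsf JY(v,\xi)=Y(v',\xi+\pi)$, and let $S$ pass to the preceding edge at the same vertex. Then $\mathsf J^2=-1$, $\det(1-S)=2^{|V|}$ and $\Lambda=t\mathsf J(1+S)(1-S)^{-1}$. Hence
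$$2^{|V|}\det(1-\Lambda)=\prod_e(1+t_e^2)\,\det\Big(1-\frac{1-t^2+2t\mathsf J}{1+t^2}S\Big).$$
Taking $t=\tanh J$ and $Y(v,\xi)=X(v,\xi+\theta)$ gives the first formula.

For the second, take $t=e^{-2J}$ on the dual graph, with one pendant edge across each boundary edge. Use the variables $X^*(v+e^{i\alpha},\alpha+\pi)=X(v,\alpha)$. On each rhombus the dual forms differ from (1) by an orthogonal matrix, and the pendant vertices give the $g_e^+$. ∎

Put $\varpi=\pi i/\epsilon$, $s(u)=\operatorname{cs}(u/2)$ and $f(u)=\operatorname{ds}(u/2)$. A *section* is a meromorphic function with $F(u+2\pi)=F(u+2\varpi)=-F(u)$. A section is determined by its principal parts, which can be prescribed freely.

Define functions $e_v(u)$ on vertices and circumcentres by $e_0=1$ and, for each flag,
$$e_{v+e^{i\alpha}}=e_v\,s(u-\alpha).$$
This is consistent because $s(u)s(u-\pi)=-k'$. The sections
$$X(v,\alpha)=e_v(u)f(u-\alpha)\tag{2}$$
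annihilate (1), by the addition formula
$$s(u-\alpha)\operatorname{ns}\tfrac{u-\alpha'}2=\operatorname{cs}\tfrac{\alpha'-\alpha}2\,f(u-\alpha')-\operatorname{ns}\tfrac{\alpha'-\alpha}2\,f(u-\alpha).\tag{3}$$
Up to normalization, (2) is the curve of [PM] extended to the interior. We identify each linear form in $X$ with the section obtained by substituting (2).

The pole order $d_\alpha(v)$ of $e_v$ at $\alpha$ is linear in the vertex $v$, and its level lines are lattice lines. Assume $0\in\mathcal P$ and put $d_\alpha(\mathcal P)=\max_{\mathcal P}d_\alpha$. These six numbers sum to $n$.

Let $H$ be the space of sections whose poles have order at most $d_\alpha(\mathcal P)$ at each $\alpha$, with no others. It contains the sections (2) of all flags of $\mathcal P$. Taking principal parts gives an isomorphism $\Pi:H\to\mathbb C^n$.

Call a function of $\mathcal P$ *quadratic* if it has the form $\ell(\mathcal P)+\mathfrak b(\mathcal P,\mathcal P)$, with $\ell$ additive and $\mathfrak b$ biadditive under Minkowski sums. Such a function has no constant term. Examples are $L_j$, $|\mathcal P|$, $|V|-1$ and the number of edges of each type.

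**Lemma 2.** There is a quadratic function $\log\tau$ such that, for any $n$ linear forms $\ell_i$,
$$|\det(\text{edge forms},\ell_i)|=\tau(\mathcal P)\,|\det(\Pi\ell_i)|.$$

*Proof.* The two forms of a rhombus determine any two of its flags from the other two. The Jacobian has modulus $1$, $\operatorname{sn}\theta$ or $\operatorname{cn}\theta$. We find $n$ *seed* flags which form a basis of $H$ and determine all other flags, one rhombus at a time. The formula then holds with $\tau$ equal to the product of the Jacobians divided by $|\det\Pi(\text{seeds})|$.

For a segment of $N$ edges starting at $0$, take the two flags at the start of each edge. Their principal parts form a triangular matrix, and $\log\tau$ is a combination of $N$ and $\binom N2$.

Now add a row along a side of positive length, which raises one $d_\alpha$ by $1$. Add the seed $(v,\alpha)$, where $v$ is the first vertex of that side. Solve successively along the new transversal edges, then along the edges of the new row. The new seed is the only one with the new pole order, and its leading coefficient is a constant times a character of $v$. So $\log\tau$ increases by a fixed affine function of the six numbers $d_{\alpha'}(\mathcal P)$.

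These moves commute on large hexagons, so the increments are those of a polynomial of degree at most two. Every polygon can be grown from a unit segment, and can be grown into any polygon containing it. Hence $\log\tau$ is a single polynomial. The segments show that its constant term is zero. ∎

## 3. One corner

### Spaces attached to a side

Consider a side with normal $\nu$, and write $u$ for $u-\nu$ in this subsection. Put $z=e^{\epsilon u}$. A step along the side multiplies $e_v$ by
$$x=s(u-\beta)/s(u+\beta).$$
We have $x(-u)=1/x(u)$, $x(\pi-u)=x(u)$ and $x(\varpi)=1$. Modulo $2\varpi$, the function $x$ maps the circle $\Gamma=\{\operatorname{Re}u=0\}$ bijectively onto $|x|=1$. It maps the strip $0<\operatorname{Re}u<\pi$ two-to-one onto $|x|>1$.

Put $h=s(u+\beta)\omega(u)$, where
$$\omega=\operatorname{cd}\tfrac u2\ \ \text{(free)},\qquad \omega=\operatorname{dc}\tfrac{u+\beta}2+\operatorname{dc}\tfrac{u-\beta}2\ \ \text{(plus)}.$$
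For a non-corner vertex $v$, and for an edge $e$ ending at $v$, comparison of residues gives respectively
$$g_v=\operatorname{dc}(\beta/2)\,e_vh\,(x-1),\qquad g_e^+=e_vh.\tag{4}$$

Let $\mathrm{Sym}$ be the space of $2\varpi$-periodic Hardy functions on the strip that are invariant under $u\mapsto\pi-u$. These are the functions $B(1/x)$ with $B\in H^2(\mathbb D)$. The functions $1$ and $z^{-m}+q^mz^m$, $m\geq1$, form a Riesz basis. Put $U^-=h\,\mathrm{Sym}$.

A zero at $d$ or $d+\varpi$, with $0<d\le2\pi$, corresponds to the factor
$$\vartheta_t=(tz;q^2)_\infty\,(q^2/(tz);q^2)_\infty,\qquad t=e^{-\epsilon d}\ \text{ or }\ \varsigma e^{-\epsilon d}.$$
In the free case $h$ has zeros $\pi-\beta,\ \pi$ and poles $2\pi-\beta,\ \pi+\varpi$. In the plus case it has zeros $\pi,\ \pi+\varpi$ and poles $2\pi-\beta,\ \pi+\beta$. Comparing multipliers, $z^{1/2}h$ is a constant times the corresponding quotient of factors $\vartheta_t$.

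For these $t$, the function $(q^2/(tz);q^2)_\infty(q^3z/t;q^2)_\infty$ is an invertible multiplier of $\mathrm{Sym}$. Dividing by these multipliers gives
$$U^-=z^{-1/2}\phi\,\mathrm{Sym},\qquad \log\phi=-\sum_{m\geq1}\frac{z^m}m\Big(\frac{q\mu}{1+q}\Big)^{[m]}.\tag{5}$$
Here $\mu=\mu(b)$ in the free case and $\mu=1+\varsigma$ in the plus case. The series converges for $\operatorname{Re}u<\pi-\beta$, and $\phi$ is holomorphic for $\operatorname{Re}u<\pi$.

Let $P_\mp$ project onto negative and positive half-integer powers of $z$. Put $\mathsf Nz^{-1/2}=0$ and $\mathsf Nz^{-m-1/2}=q^mz^{m-1/2}$ for $m\ge1$. Then
$$\Phi^-=\phi\,(1+\mathsf N)P_-\phi^{-1}P_-$$
maps $P_-L^2(\Gamma)$ isomorphically onto $U^-$. The reflection $u\mapsto-u$ defines $\Phi^+$ and $U^+=\{hxA(x):A\in H^2(\mathbb D)\}$.

### The corner determinant

Take arbitrary $\gamma\in(0,\pi]$ and $\beta_1,\beta_2\in(0,\pi/2)$. Consider two sides with normals $\nu_1=-\eta$ and $\nu_2=\eta$, where $\eta=(\pi-\gamma)/2$. Let $W$ be the Hardy space of $2\varpi$-antiperiodic functions on $|\operatorname{Re}u|<\eta$, or $L^2(\Gamma)$ if $\eta=0$. Put $T=\Phi_1^-+\Phi_2^+$ on $W$.

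**Lemma 3.** The operator $T-1$ is trace class, and $\det T=\exp\mathsf D(Q;\mu_1,\mu_2)$. In particular $W=U_1^-\oplus U_2^+$.

*Proof.* Each term of $T-1$ contains $\mathsf N$, a Hankel operator with analytic symbol, or a restriction to an interior circle. So it is trace class. The same holds on $L^2(|w|=1)$, where $w=e^{\epsilon u}$. Powers of $w$ are orthogonal in both spaces, so the two determinants agree, and we work on this circle.

There $\mathsf Nw^{\mp(m+1/2)}=Q^mw^{\pm(m-1/2)}$ for $m\ge1$. Write $\log\phi_1=\sum a_mw^m$ and $\log\phi_2=\sum a_m'w^{-m}$, and treat the coefficients as variables. At $a=a'=0$ the operator $T=1+\mathsf N$ is triangular, with determinant $1$. Define $\chi=\exp\sum_{m\ne0}\chi_mw^m$ by
$$\chi_m=\frac{a_m+Q^ma'_m}{1-Q^{2m}},\qquad \chi_{-m}=\frac{a'_m+Q^ma_m}{1-Q^{2m}}\qquad(m\geq1).$$
Then $\phi_1/\chi$ is invariant under $w\mapsto1/(Qw)$, and $\phi_2/\chi$ under $w\mapsto Q/w$. So the ranges of $TP_\mp$ are $\chi$ times those of $(1+\mathsf N)P_\mp$. Thus $T$ is invertible, and
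$$TP_-T^{-1}=\chi P^0\chi^{-1},\qquad P^0=(1+\mathsf N)P_-(1+\mathsf N)^{-1}=P_-+\sum_{l\ge1}\mathsf N^l(P_--P_+).$$
Since $\partial T/\partial a_m=w^mTP_--TP_-w^mP_-$, we get
$$\frac{\partial\log\det T}{\partial a_m}=\operatorname{tr}w^m(TP_-T^{-1}-P_-)=\operatorname{tr}w^m(P^0-P_-)+\operatorname{tr}w^m[\log\chi,P_-].$$
The last trace equals $-m\chi_{-m}$.

For $l\le p$, the operator $\mathsf N^l$ multiplies $w^{p+1/2}$ by $Q^{l(2p-l+1)/2}$. It lowers the exponent by $l$ if $l$ is even, and by $2p-l+1$ if $l$ is odd. Hence $\operatorname{tr}w^m(P^0-P_-)$ vanishes for odd $m$. For even $m$ it equals $-\sum_{j\text{ odd}}Q^{jm/2}$.

The derivatives in $a'_m$ are symmetric. Integrating,
$$\log\det T=-\sum_m\frac{m\,(2a_ma_m'+Q^ma_m^2+Q^ma_m'^2)}{2(1-Q^{2m})}-\sum_m\frac{Q^m(a_{2m}+a'_{2m})}{1-Q^{2m}}.$$
Finally, (5) gives $ma_m=-\big(\sqrt{qQ}\,\mu_1/(1+q)\big)^{[m]}$, and likewise for $a'_m$. ∎

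### The corner spin

Consider the free case. Put $\alpha_1=\nu_1-\beta_1$, $\alpha_2=\nu_2+\beta_2$, $f_i=f(u-\alpha_i)$, $s_i=s(u-\alpha_i)$ and $\zeta_i=\nu_i+\varpi$. The boundary form at the corner is $f_2-f_1$.

For $F\in W$ holomorphic near the closed annulus, write
$$F=F_1+F_2,\qquad F_1=h_1B(1/x_1),\qquad F_2=h_2x_2A(x_2).$$
This equation continues $A$ and $B$ across the unit circle. Define
$$\lambda_1(F)=B(1)=\frac{F_1(\zeta_1)}{h_1(\zeta_1)},\qquad \lambda_2(F)=A(1)=\frac{F_2(\zeta_2)}{h_2(\zeta_2)}.$$

**Lemma 4.** With $\mathsf M=\mathsf M(Q;b_1,b_2)$,
$$\big(\lambda_i(f_j)\big)=k\begin{pmatrix}\cosh\mathsf M&-\sinh\mathsf M\\-\sinh\mathsf M&\cosh\mathsf M\end{pmatrix}.$$
Moreover $\operatorname{dc}(\beta/2)=ke^{\mathsf M(q;b,b)}$.

*Proof. Step 1: the form of the matrix.* As $m\to\infty$,
$$\lambda_1(Fx_1^{-m})\to F(\zeta_1)/h_1(\zeta_1),\qquad\lambda_2(Fx_1^{-m})\to0,$$
uniformly for $F$ bounded on a fixed neighbourhood of the annulus. Indeed, expand $F/h_1=\sum c_px_1^p$ near $\Gamma_1$. Then $Fx_1^{-m}-h_1\sum_{p\le m}c_px_1^{p-m}$ is exponentially small near the annulus. The symmetric statement holds for side 2.

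Let $\lambda=t_1\lambda_1+t_2\lambda_2$. For an outer circumcentre $o$ along either infinite side, put
$$\mathcal K(o)=(\lambda\otimes\lambda)\big[\operatorname{dc}\tfrac{u-u'}2\,e_o(u)e_o(u')\big].$$
We use the addition formula
$$f(u)f(u')=k'^2\operatorname{nc}\tfrac{u-u'}2+\operatorname{dc}\tfrac{u-u'}2\,s(u)s(u').$$
It shows that at a boundary vertex $v$ the quantity $\mathcal K$ jumps by $\lambda(X(v,\alpha'))^2-\lambda(X(v,\alpha))^2$. By (4), $\lambda(g_v)=0$ away from the corner, so $\mathcal K$ is constant on each side. By the limits above, its value on side $i$ is $t_i^2/\omega(\varpi)^2=k^2t_i^2$. Hence
$$\lambda(f_2)^2-\lambda(f_1)^2=k^2(t_2^2-t_1^2).$$

So the matrix lies in $k\,O(1,1)$. It depends continuously on $(\gamma,\beta_1,\beta_2)$. For $\gamma=\pi$ and $\beta_1=\beta_2=\beta$, formula (4) shows that it multiplies $(-1,1)$ by $\operatorname{dc}(\beta/2)>0$. Thus it always lies in $k$ times the identity component. It remains to show that the positive number
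$$I=(\lambda_2-\lambda_1)(f_2)=-(\lambda_2-\lambda_1)(f_1)$$
equals $ke^{\mathsf M}$. By continuity we may assume $\gamma<\pi$.

*Step 2: two reflections.* Let $\beta=\beta_1$ be complex, with $|\operatorname{Re}\beta|<(\pi+\gamma)/2$, and define $U_1^-$ by (5). Lemma 3 still applies. The function $\phi_1$ is even and $2\varpi$-periodic in $\beta$, while $h_1(\zeta_1)=-i\operatorname{dn}(\beta/2)/k$ is even and antiperiodic. Therefore $I$ is holomorphic and even, and
$$I(\beta)I(\beta+2\varpi)=\lambda_2(f_2)^2-\lambda_1(f_2)^2=k^2.\tag{6}$$

For $\beta$ near $\gamma$, put $\beta^*=2\gamma-\beta$ and $\varrho=s_1/s_1^*=h_1/h_1^*$. The function $\varrho$ is invariant under $u\mapsto-\gamma-u$. It has no zero or pole in $-\gamma\le\operatorname{Re}u\le0$, and $\varrho(\zeta_2)=1$.

So multiplication by $\varrho$ carries the decomposition on $|w|=1$ for $\beta^*$ to the one for $\beta$. Consequently $\lambda_i\big(s_1\operatorname{ns}\frac{u-\alpha_2}2\big)$ is invariant under $\beta\mapsto\beta^*$. By (3), so is $I/R$, where
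$$R=\frac{\operatorname{sn}\delta}{1+\operatorname{cn}\delta},\qquad\delta=\frac{\pi-\gamma+\beta+\beta_2}2 .$$
The zeros and poles of $R$, and its value $1$ at $\delta=\pi/2$, give
$$\log R=-\Big\langle(1-\varsigma)\frac{\rho-q/\rho}{1+q}\Big\rangle,\qquad \rho=\sqrt{qb_1b_2/Q}.$$
The summand of $\mathsf M-\log R$ then depends on $b_1$ only through $b_1^{1/2}+Qb_1^{-1/2}$, which is invariant under $\beta\mapsto\beta^*$.

Thus $I/(ke^{\mathsf M})$ is holomorphic on $0\le\operatorname{Re}\beta\le\gamma$, is $4\varpi$-periodic, and is symmetric about both $0$ and $\gamma$. It is constant by Liouville's theorem. By (6) and positivity, the constant is $1$. ∎

## 4. Gluing the corners

Let $\nu_1<\dots<\nu_r<\nu_{r+1}=\nu_1+2\pi$ be the normals of $\mathcal P$, and put $\Gamma_j=\{\operatorname{Re}u=\nu_j\}$. Let $W_j$ be the Hardy space between $\Gamma_j$ and $\Gamma_{j+1}$. Indices are made cyclic through $F(u+2\pi)=-F(u)$, so $h_{r+1}=-h_1$.

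Assume for now that the three angles $\beta_i$ are distinct. Then no flag direction lies on any $\Gamma_j$.

For $v\in\mathcal P$ we have $e_v/e_{v_j}=x_j^{-p}x_{j+1}^{p'}$ with $p,p'\ge0$, which is bounded on the $j$-th annulus. So $e_{v_j}$ has the maximal pole orders $d_\alpha(\mathcal P)$ there. By Lemma 3, each $F=(F_j)\in\mathcal W=\bigoplus W_j$ has unique $\ell^2$ coordinates
$$F_j=h_j\sum_{m\le L_j}B_{j,m}x_j^{m-L_j}+h_{j+1}\sum_{m\ge1}A_{j+1,m}x_{j+1}^m .$$
Coordinates outside these ranges are zero. Let $\mathsf cF\in\mathbb C^n$ list $A_{j,m}$ for $1\le m\le L_j/2$ and $B_{j,m}$ for $L_j/2<m\le L_j$. Define two maps $\mathcal W\to\bigoplus L^2(\Gamma_j)\oplus\mathbb C^n$ by
$$\mathbf D_{\mathcal P}F=\big((e_{v_j}F_j-e_{v_{j-1}}F_{j-1})|_{\Gamma_j};\ \text{principal parts of the }e_{v_j}F_j\big),$$
$$\mathbf R_{\mathcal P}F=\Big(e_{v_{j-1}}h_j\sum_m(B_{j,m}-A_{j,m})x_j^m;\ \mathsf cF\Big).$$

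The kernel of the first component of $\mathbf D$ is $H$, where $G\in H$ is identified with $(G/e_{v_j})_j$. The map $\mathbf R$ is invertible and $\mathbf D-\mathbf R$ is trace class. Since $\mathbf D$ is injective, it is invertible too. Put
$$\Delta(\mathcal P)=|\det\mathbf D_{\mathcal P}\mathbf R_{\mathcal P}^{-1}|.$$
With the normals fixed, this definition also makes sense when some $L_j$ vanish, and in particular for the point $\mathcal P=0$.

**Lemma 5.** Put $\mathsf M_j=\mathsf M(Q_j;b_j,b_{j+1})$. Up to factors $1+O(e^{-cL})$,
$$|\det(\Pi g_e^+)|=\Delta,\qquad|\det(\Pi g_v)|=2\Delta\prod_jke^{\mathsf M_j}\operatorname{dc}(\beta_j/2)^{L_j-1},$$
where each $\Delta$ is formed with the corresponding boundary condition.

*Proof.* Let $\mathbf D'$ be $\mathbf D$ with the principal parts replaced by $\mathsf c$. Use the bases $e_{v_{j-1}}h_jx_j^m$ of $L^2(\Gamma_j)$. The entries of $\mathbf D'-\mathbf R$ couple the two sides at a corner. They decay exponentially in both distances from that corner, because $|x_{j+1}|<1$ near $\Gamma_j$ and $|x_j|>1$ near $\Gamma_{j+1}$.

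The columns indexed by $\mathsf c$ contribute a unipotent factor to $\mathbf D'\mathbf R^{-1}$. The other columns have total trace norm $O(e^{-cL})$. Also $\det\mathbf D\mathbf D'^{-1}=\det(\Pi\,\mathsf c|_H^{-1})$. Hence
$$|\det(\Pi g)|=\Delta\,|\det(\mathsf cg)|\,(1+O(e^{-cL})).$$

Next we show that a boundary section $g$ contributes only $O(e^{-cL})$ to the entries of $\mathsf c$ coming from $W_i$, unless it belongs to $v_i$ or to the interior of an adjacent side. By convexity, the vertex carrying $g$ has exponents satisfying $p/L_i+p'/L_{i+1}\ge1$. After absorbing at most one factor of each kind, $g/e_{v_i}=Gx_i^{-p}x_{i+1}^{p'}$, where $G$ is holomorphic near the annulus and ranges over a finite set.

If both exponents exceed $L/4$, this function is exponentially small. Otherwise, say $p'\le L/4$, so that $p\ge3L_i/4-o(L_i)$. The Laurent coefficients of $Gx_{i+1}^{p'}/h_i$ in $x_i$ decay exponentially, uniformly in $p'$. Truncate them at order $L_i/5$. This approximates $g/e_{v_i}$ within $O(e^{-cL})$, on both circles, by an element of $U_i^-$ whose $\mathsf c$-coordinates vanish.

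By (4), the matrix $(\mathsf cg^+_e)$ is therefore exponentially close to the identity. In the free case, the non-corner columns are, with the same error, $\operatorname{dc}(\beta_j/2)$ times differences of consecutive unit vectors. The quotient by these differences has one basis vector $\mathbf 1_j$ per side. By Lemma 4, corner $j$ has image $ke^{\mathsf M_j}(\mathbf 1_{j+1}-\mathbf 1_j)$. Since $\mathbf 1_{r+1}=-\mathbf 1_1$, the cyclic determinant supplies the factor $2$. The inverse of this model matrix is polynomially bounded in $n$, so the errors stay exponentially small. ∎

**Lemma 6.** The function $\log(\Delta(\mathcal P)/\Delta(0))$ is quadratic, and is unchanged by inserting sides of length zero. Moreover
$$\log\Delta(0)=2\mathsf t+\sum_j\big[\mathsf D(Q_j;\mu_j,\mu_{j+1})-\mathsf D(q;\mu_j,\mu_j)\big].$$

*Proof. The constant.* Let $\mathbf T=\bigoplus T_j$, so that $\Delta=\det\mathbf T\,|\det\mathbf D(\mathbf{RT})^{-1}|$. The map $\mathbf{RT}$ acts side by side, on the pairs $(P_-F_j,P_+F_{j-1})$. If $L_j=0$, its block is
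$$e_{v_j}T_j^\flat(P_-F_j-P_+F_{j-1}),$$
where $T_j^\flat$ is the operator of Lemma 3 for $\gamma=\pi$ and two copies of side $j$.

Remove $T_j^\flat$ from these blocks, and call the resulting determinant $\Theta$. Then
$$\Delta=\Theta\,\det\mathbf T\Big/\prod_{L_j=0}\det T_j^\flat .$$
Eliminating the pair $(P_-F_j,P_+F_{j-1})$ by a Schur complement merges the two annuli at $\Gamma_j$ and preserves $\Theta$. This proves the invariance.

For $\mathcal P=0$, the operator defining $\Theta$ preserves each power $z^\rho$, $\rho\in\mathbb Z+\frac12$. On that power it is a cyclic $r\times r$ matrix with determinant $1+q^{2|\rho|}$. So $\Theta(0)=e^{2\mathsf t}$, and Lemma 3 gives the formula.

*Quadraticity.* Add a summand $\ell^2(\mathbb N)$ to all domains and targets. Let each operator write its $\mathbb C^n$ component in front of the old sequence. Then $\mathbf M_{\mathcal P}=\mathbf D_0^{-1}\mathbf D_{\mathcal P}$ is invertible on $\mathcal W\oplus\ell^2$. It multiplies $F_j$ by $e_{v_j}$, records the principal parts, and subtracts the section having those principal parts.

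Up to a finite permutation, $\mathbf M_{\mathcal P+\mathcal P'}$ and $\mathbf M_{\mathcal P}\mathbf M_{\mathcal P'}$ agree on the subspace where the $e_{v_j'}F_j$ have no poles. On the finite-dimensional quotient they differ by a triangular matrix. Its diagonal consists of the leading coefficient of $e_{v_j}$ at each $\alpha$ in the $j$-th annulus, repeated $d_\alpha(\mathcal P')$ times. The logarithm of the modulus of its determinant is biadditive.

By unipotent row operations on $\mathbf R$, replace $\mathsf c$ by $(A_{j,m})_{m\le L_j}$ and delete these terms from the first component. Then $\mathbf R_0^{-1}\mathbf R_{\mathcal P}=\mathbf E_{\mathcal P}\mathbf V_{\mathcal P}$. Here $\mathbf E_{\mathcal P}=\mathbf R_0^{-1}(\bigoplus e_{v_j})\mathbf R_0$, and $\mathbf V_{\mathcal P}$ shifts the first $L_j$ coordinates $A_{j,m}$ into $\ell^2$. So
$$\Delta(\mathcal P)/\Delta(0)=|\det\big((\mathbf E_{\mathcal P}\mathbf V_{\mathcal P})^{-1}\mathbf M_{\mathcal P}\big)|.$$

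The family $\mathbf E$ is multiplicative, and $\mathbf V$ is multiplicative up to finite permutations. The two families commute modulo trace class, since the symbols $e_{v_j}$ are analytic on $\Gamma_j$. The determinant of their group commutator is multiplicative in each argument, by conjugation invariance, as observed by Helton and Howe. Therefore
$$\log\Delta(\mathcal P+\mathcal P')-\log\Delta(\mathcal P)-\log\Delta(\mathcal P')+\log\Delta(0)$$
is biadditive, which is the claim. ∎

## 5. Proof of Theorem 1

**Constant terms.** Lemmas 1, 2, 5 and 6 give (c). In the free case, $Z^2$ gets a factor $2$ from $2^{|V|}$ and another from Lemma 5. Each side also leaves a factor $1/\operatorname{dc}(\beta_j/2)$, which Lemma 4 evaluates. This gives (a), with its first two terms replaced by a single quadratic function of $\mathcal P$.

Dilating $\mathcal P$ identifies the part of degree two as $\mathsf f|\mathcal P|$. The additive part is invariant under translations and under $\mathcal P\mapsto-\mathcal P$. Up to translation, $\mathcal P+(-\mathcal P)$ is the Minkowski sum of the sides. So the additive part is $\sum\mathsf s_jL_j$, with $\mathsf s_j$ depending only on the type of the side.

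**The surface term.** Let $F_M$ be the free energy per unit length of a strip with $M+1$ rows. Cutting a strip changes $\log Z$ by $O(M)$. Applying the expansion to an $M\times M^2$ parallelogram therefore gives $F_M=M\mathsf f+2\mathsf s+o(1)$.

We compute $F_M$ on a cylinder of circumference $N\to\infty$, taking $\nu=0$. Lemma 1 applies to the cylinder drawn as a planar annulus, with $X$ antiperiodic around it. The determinant factors over the roots of $x^N=-1$. For each root, the edge forms are solved by (2) at a point $u\in\Gamma$ and at $u'=\pi-u$.

Use two flags at one end of an edge in the first row as seeds. The factor then has modulus
$$\operatorname{sn}\theta\;|\kappa(x)|^M\,\frac{|g(u)^2e_v(u)^M-g(u')^2e_v(u')^M|}{|f(u-\beta)^2-f(u-\pi+\beta)^2|}.$$
Here $g=f(u-\beta)-f(u+\beta)$, the Laurent polynomial $\kappa$ is the Jacobian of one row, and $v$ is a step to the next row.

The limit in $N$ exists, so it equals the logarithmic mean of this factor over $|x|=1$. Since $|e_v(u)|>1>|e_v(u')|$, letting $M\to\infty$ gives
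$$4\mathsf s=\log(2\sinh2J)+\oint_\Gamma\log|\mathcal G|\frac{dx}{2\pi ix},\qquad\mathcal G=\frac{g^2}{f(u-\beta)^2-f(u-\pi+\beta)^2}.$$
We have $\mathcal G(\beta)=1$, and $\mathcal G$ is a constant times a quotient of factors $\vartheta_t$, with

- double zeros $t=q,\ \varsigma q^2,\ q/b$;
- a double pole $t=q^2/b$;
- simple poles $t=q^{1/2},\ \varsigma q^{1/2},\ q^{3/2},\ \varsigma q^{3/2}$.

The divisor of $x$ gives
$$\frac{d\log x}{d\log z}=1+\sum_{m\geq1}\Big(\frac{b+q/b}{1+q}\Big)^{[m]}(z^m+z^{-m}).$$
Hence
$$\oint_\Gamma\log\Big|\frac{\vartheta_t(u)}{\vartheta_t(\beta)}\Big|\frac{dx}{2\pi ix}=\Big\langle\frac{(b^{-1}-b)(t-q^3/t)}{(1+q)(1-q^2)}\Big\rangle .$$
Summing over the divisor of $\mathcal G$ gives the stated $\mathsf s$.

**Part (b).** We use the Kadanoff–Ceva description of boundary correlations [CCK, GP]. If $X$ annihilates all edge and boundary forms except $g_v$, then its values on outer flags satisfy
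$$|X(v',\alpha')|=\mathbb E[\sigma_v\sigma_{v'}]\,|X(v,\alpha)|.$$
Such an $X$ is a linear functional on $H$. Take $v=v_j$. By the proof of Lemma 5, up to exponentially small errors this functional sums the coordinates $\mathsf c$, with one change of sign at $v_j$. By Lemma 4 its outer values have modulus $ke^{\mathsf M_j}$ at $v_j$ and $ke^{-\mathsf M_i}$ at $v_i$. This proves (b).

**Equal angles.** The error estimates involve only $\mathbf D'$ and $\mathsf c$ in the normalized bases. These stay regular when two angles $\beta_i$ coincide. So the estimates are locally uniform in the couplings, and Theorem 1 extends by continuity. ∎

## 6. Comparison with Baxter's products

In this section indices denote types, and a corner of type 3 joins sides of types 1 and 2. Baxter conjectured
$$Z\sim2e^{\sum J_e}\,\kappa_b^{|V|}\prod_{\text{sides}}\kappa_s^{\,\text{length}+1}\prod_{\text{acute}}\kappa_c\prod_{\text{obtuse}}\tilde\kappa_c,$$
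where each $\kappa$ is an explicit infinite product in $q$ and $a_i=q/b_i^2$. Put
$$\mathsf x=\frac q{(1+q)^2},\quad\mathsf y=\frac q{1+q^2},\quad\mathsf r=\mathsf y(\mathsf x+\mathsf y),\quad\mathsf w=\frac{q^2}{1-q^4},\quad A_i=\frac{\mathsf y-\mathsf x}4\Big(a_i-\frac1{a_i}\Big),$$
and $F_0=\frac q{1+q}-q\mathsf y$. The logarithms of his products are $\langle F\rangle$, with
$$F_b=F_0+2(A_1+A_2+A_3),\qquad F_{s,1}=\mathsf x(b_1^{-1}-b_1)-\tfrac{\mathsf r}2(b_1^{-2}-b_1^2)-A_2-A_3,$$
$$F_{c,3}=\frac{b_3}{1-b_3^2}-\mathsf x\frac{1+b_3}{1-b_3}+\frac{\mathsf y^2}2\frac{1+b_3^2}{1-b_3^2}-\frac{\mathsf w}6,$$
and, with $Q=b_1b_2$,
$$\begin{aligned}\tilde F_{c,3}={}&(b_1^{-1}+b_2^{-1})\frac{\sqrt{\mathsf x}\,Q-\mathsf x(1+Q^2)}{1-Q}+(b_1^{-2}+b_2^{-2})\frac{\mathsf r(1+Q^4)-(\mathsf x+\mathsf y)Q^2}{2(1-Q^2)}\\&+(\sqrt{\mathsf x}-\mathsf x)\frac{1+Q}{1-Q}+\frac{\mathsf y^2-2\mathsf x-\mathsf y}2\,\frac{1+Q^2}{1-Q^2}+A_3-\frac q{2(1-q^2)}+\frac{2\mathsf w}3 .\end{aligned}$$
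Here his factor $P_0$ is read as $\prod_m(1-q^{4m-2})^{1/3}$. The exponent $1/3$ is missing in the arXiv version, but his own isotropic formula requires it.

Use $\langle(1+\varsigma)F\rangle=\langle F^{[2]}\rangle$ to eliminate $\varsigma$. Then $\Psi=\langle\psi\rangle$ where, with $B_i=b_i+b_i^{-1}$,
$$\begin{aligned}\psi(Q;b_1,b_2)={}&\frac{2\sqrt{\mathsf xQ/(b_1b_2)}\,(1+b_1)(1+b_2)-2\mathsf xQ(2+B_1+B_2)}{1-Q}\\&+\frac{2(\mathsf y^2-\mathsf x)Q^2+\mathsf rQ^2(B_1^2+B_2^2-4)-(\mathsf x+\mathsf y)QB_1B_2}{1-Q^2}.\end{aligned}$$
Put
$$p_i=\frac{2\mathsf x}{b_i}-\frac{\mathsf r}{b_i^2}+\mathsf x+\frac q{1+q}+\frac{\mathsf w-\mathsf y^2-q(\mathsf x+\mathsf y)}2 .$$
Substituting $q=b_1b_2b_3$ and $\mathsf y-\mathsf x=2\mathsf{xy}$ gives
$$\begin{aligned}\psi(q;b_1,b_1)&=2(p_1-F_{s,1}-A_2-A_3),\\ \psi(b_3;b_1,b_2)&=2F_{c,3}+p_1+p_2-\tfrac23\mathsf w,\\ \psi(b_1b_2;b_1,b_2)&=2\tilde F_{c,3}+p_1+p_2-2A_3-\tfrac13\mathsf w .\end{aligned}$$

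Split each side's constant term equally between its two corners. Put $\omega_3=\frac12(A_1+A_2)-\frac{\mathsf w}6$, and define $\omega_1,\omega_2$ cyclically. Our summand then exceeds Baxter's by $\omega_3$ at an obtuse corner of type 3, whose exterior angle is $\beta_3$. It exceeds his by $\omega_1+\omega_2$ at an acute one, whose exterior angle is $\beta_1+\beta_2$. The total excess is therefore
$$2\langle\omega_1+\omega_2+\omega_3\rangle=\langle F_b\rangle-\mathsf t .$$
Since $|V|=|\mathcal P|+n/2+1$, the constant terms agree.

Finally, the product expansions of $\sinh2J=\operatorname{sc}\theta$ and $e^{-2J}=\operatorname{cn}\theta/(1+\operatorname{sn}\theta)$ give
$$\log(2\sinh2J)-2J=\Big\langle2F_0+\frac{q/a-a}{1+q}+\mathsf y\Big(a-\frac1a\Big)\Big\rangle .$$
Hence $\mathsf s_1=J_1/2+\langle F_{s,1}+F_b/2\rangle$, and the surface terms agree too. This proves Baxter's conjectures.

## 7. Proof of Theorem 2

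Fix critical weights $y_i^c=\tan(\beta_i/2)$. Consider the weights $y_i=\lambda y_i^c$ for $\lambda=1-m\in[\frac12,1]$. We compare $\lambda=1$ with $\lambda=1-1/N$. All constants below are independent of $\lambda$ and $N$.

Let $U$ be the Kac–Ward operator on the directed edges of the dual honeycomb lattice, with entries $\sqrt{y^c_ey^c_{e'}}\,e^{i\angle(e,e')/2}$. Up to unitary factors it is a direct sum of antisymmetric $3\times3$ matrices with entries $\sqrt{y_i^cy_j^c}$. So $\|U\|=1$, as observed by Lis [L].

For a convex lattice region $\Omega$, let $U_\Omega$ be the compression of $U$ to the dual edges inside $\Omega$. For $\lambda<1$ put $G_\Omega=(1-\lambda U_\Omega)^{-1}$, extended by zero, and write $G$ for the plane. Then
$$\mathcal F_N(\lambda):=2\log Z^+(N\mathcal P)-2\sum_eJ_e=\log\det(1-\lambda U_{N\mathcal P}),$$
$$-\lambda\mathcal F_N'=\sum_{e\in N\mathcal P}(G_{N\mathcal P}(e,e)-1).$$

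**The plane.** The Fourier symbol of $1-\lambda U$ has determinant
$$(1-\lambda^2)^2+2\sum_{i}y_{i+1}y_{i+2}(1-y_i^2)(1-\cos p_i),\qquad p_1+p_2+p_3=0 .$$
At $p=0$ the eigenvalue $1$ of the symbol of $U$ is double. It is semisimple because $U$ is a contraction. So the adjugate of the symbol of $1-\lambda U$ is $O(m+|p|)$.

Integrating one variable by residues, the Fourier transform of $G$ along a lattice direction is $O(e^{-c(m+|p|)d})$ at transversal distance $d$. Therefore
$$|G(e,e')|\le\frac{Ce^{-cm|e-e'|}}{1+|e-e'|},\qquad\|1_SG1_{S'}\|\le C.\tag{7}$$
Here $S,S'$ are bounded-width neighbourhoods of lattice lines. The second bound follows from Plancherel's theorem for parallel lines, and from Hilbert's inequality otherwise.

**Boundaries.** Put $O_\Omega=\lambda1_{\Omega^c}U1_\Omega$ and $O'_\Omega=\lambda1_\Omega U1_{\Omega^c}$. The operator $\Sigma=O_\Omega G_\Omega O'_\Omega-O_\Omega$ is supported near at most six lines. The resolvent identity gives, on $\Omega$,
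$$G_\Omega=G+G\Sigma G,\qquad O_\Omega G_\Omega=-\Sigma G.$$

If $\xi$ is supported outside $\Omega$, then $\psi=G_\Omega O'_\Omega\xi$ satisfies $1_\Omega\lambda U(\psi+\xi)=\psi$. Contractivity gives $\|1_{\Omega^c}\lambda U(\psi+\xi)\|\le\|\xi\|$, so $\|\Sigma\|\le3$. This bound survives conjugation by the Combes–Thomas weight $e^{cm|\cdot-e|}$, because $\lambda U$ stays a strict contraction for small $c$.

For $e\in\Omega'\subset\Omega$ we have
$$(G_\Omega-G_{\Omega'})(e,e)=(G_\Omega O_{\Omega'}G_{\Omega'})(e,e).\tag{8}$$
Let $d=1+\operatorname{dist}(e,\partial\Omega')$ and $\ell=\operatorname{dist}(e,\Omega\setminus\Omega')$. By (7), the row $G_\Omega(e,\cdot)$ has norm $O(d^{-1/2})$ near $\partial\Omega'$. The column $O_{\Omega'}G_{\Omega'}\delta_e$ has norm $O(d^{-1/2}e^{-cm\ell})$ on $\Omega\setminus\Omega'$. Thus
$$|(G_\Omega-G_{\Omega'})(e,e)|\le Cd^{-1}e^{-cm\ell}.\tag{9}$$

**Comparison with half-planes.** Assign each $e\in N\mathcal P$ to its nearest side, with a fixed rule for ties. Let $\mathbb H(e)$ be the half-plane of that side. Let $E_N(d)$ be the sum of $(G_{N\mathcal P}-G_{\mathbb H(e)})(e,e)$ over the $O(N)$ edges at depth in $[d-1,d)$.

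Fix one side, and let $S$ be the set of edges of $\mathbb H\setminus N\mathcal P$ adjacent to $N\mathcal P$. Summing over the edges $e$ at this depth assigned to this side,
$$\sum_e\sum_{e'\in S}|G_{\mathbb H}(e,e')|^2\le C\log(CN/d).$$
For the term $G$ this follows from (7). For the term $G\Sigma G$, note that $\Sigma$ commutes with translations along $\partial\mathbb H$. So the Fourier transform of this term is $O(e^{-c|p|(d+d')})$, where $d'$ is the depth of $e'$. By Plancherel, the sum over $e$ is $O(1/(d+d'))$, and summing over $S$ gives the bound.

Now (8) and Cauchy–Schwarz give
$$|E_N(d)|\le C(N/d)^{2/3}.$$

Next superpose $N\mathcal P$ and $2N\mathcal P$ at each corner, and match the edges within $c_1N$ of it. Every unmatched edge is at distance at least $cN$ from all sides but its own. So (9) gives $|E_{2N}(d)-E_N(d)|\le C(N/d)e^{-cmN}$. Taking a geometric mean of the two bounds and summing over $d$,
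$$\sum_d|E_N(d)|\le CN,\qquad\sum_d|E_{2N}(d)-E_N(d)|\le CNe^{-cmN}.$$

**The half-plane terms.** The sum of $G(e,e)-1$ over $N\mathcal P$ is a combination of $N^2$ and $N$ with bounded coefficients. By (9), $(G_{\mathbb H}-G)(e,e)=O(d^{-1}e^{-cmd})$, and this quantity is constant on orbits of translations along the side.

Each orbit has $O(N)$ edges assigned to side $j$. For $d\le c_1N$, their number is $NL_j$ minus an integer $O(d)$ independent of $N$. Collecting terms,
$$-\lambda\mathcal F_N'=\alpha_2(\lambda)N^2+\alpha_1(\lambda)N+\mathcal R_N(\lambda),$$
where $\alpha_2=O(1)$, $\alpha_1=O(\log(2/m))$, and
$$|\mathcal R_N|\le CN\log\frac2{mN}\quad(m\le1/N),\qquad|\mathcal R_{2N}-\mathcal R_N|\le CNe^{-cmN}\quad(m\ge1/N).\tag{10}$$

**Integration.** Let $a_i(\lambda)$ solve $-\lambda a_i'=\alpha_i$. These functions extend continuously to $\lambda=1$. By Theorem 1(c), we can choose them so that
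$$\tilde{\mathcal F}_N=\mathcal F_N-a_2N^2-a_1N$$
is bounded at $\lambda=\frac12$. Put $\lambda_N=1-1/N$. Integrating (10) gives, uniformly in $l\geq0$,
$$\tilde{\mathcal F}_N(1)=\tilde{\mathcal F}_N(\lambda_N)+O(1)=\tilde{\mathcal F}_{2^lN}(\lambda_N)+O(1).$$
Boundedness in $l$ forces $a_2(\lambda_N)$ and $a_1(\lambda_N)$ to be the coefficients supplied by Theorem 1(c). Letting $l\to\infty$,
$$\tilde{\mathcal F}_N(1)=2C^+(\lambda_N)+O(1).$$

**Evaluation.** We have $\operatorname{sn}\theta=\sin\theta\,(1+\frac{k^2}4\cos^2\theta)+O(k^4)$. So $k^2$ and the angles are smooth local coordinates at the critical surface. At $\lambda_N$ we therefore have $k^2\asymp1/N$, and the angles move by $O(1/N)$. Also
$$\pi/\epsilon=\log(16/k^2)+o(1)=\log N+O(1).$$

As $\epsilon\to0$, $\mathsf t=\frac\pi{24\epsilon}+O(1)$. Moreover $\Psi^+(Q)-\Psi^+(q)=\sum_{l\geq1}F(l\epsilon)/l$, where, with $\mathsf y=1/(2\cosh\pi t)$,
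$$F(t)=(\mathsf y-\mathsf y^2)(\coth\gamma t-\coth\pi t)=\frac1{4t}\Big(\frac1\gamma-\frac1\pi\Big)+O(\min(t,t^{-1})).$$
This sum equals $\frac\pi{24\epsilon}(\frac\pi\gamma-1)+O(1)$. Since $\sum_j(1-\gamma_j/\pi)=2$,
$$C^+=\frac\pi{48\epsilon}\sum_j\Big(\frac\pi{\gamma_j}-\frac{\gamma_j}\pi\Big)+O(1).$$
This proves the theorem for $Z^+$.

If $\mathcal P$ is a triangle of side $N$, apply the star–triangle transformation to all faces oriented like $\mathcal P$. The result is the critical model on the dual graph of the triangle of side $N+1$. By Kramers–Wannier duality, $\log Z$ differs from $\log Z^+$ of that larger triangle by a polynomial in $N$ of degree at most two. ∎
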